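# The optimal Morse inequality for the difference of two nef classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha,\beta$ be nef classes on a compact Kähler $n$-fold. We determine the best lower bound for $\operatorname{Vol}(\alpha-\beta)$ in terms of all the intersection numbers $\alpha^{n-k}\beta^k$. It is strictly larger than the bound $\alpha^n-n\alpha^{n-1}\beta$, conjectured by Boucksom–Demailly–Păun–Peternell and recently proved by Tosatti, whenever $\alpha^{n-2}\beta^2>0$. We also prove the latter bound for semipositive forms on every compact complex manifold, Kähler or not.

## 1. Introduction

Throughout, $X$ is a compact connected complex manifold of dimension $n\ge2$. We write $dd^c=i\partial\bar\partial$ and $x_+=\max(x,0)$. For a smooth closed real $(1,1)$-form $\theta$, or for its Bott–Chern class, put
$$\operatorname{Vol}(\theta)=\sup\Big\{\int_XT_{ac}^n\ :\ T=\theta+dd^c\varphi\ge0\Big\}.$$
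Here $T_{ac}$ is the absolutely continuous part of the current $T$, and the volume is $0$ if there is no such $T$. This is the definition used in [Bo, T1, T2]. For nef classes $\alpha,\beta$ we write
$$a_k=\alpha^{n-k}\beta^k\qquad(0\le k\le n).$$

### Previous results

Let $X$ be Kähler. Using the method of Chiose [Chi] and Popovici [P1], Tosatti [T1, Theorem 1.1] proved that if $a_0>na_1$, then
$$\operatorname{Vol}(\alpha-\beta)\ge (a_0-na_1)^n/a_0^{n-1}.\tag{1.1}$$
See also [P2]. Boucksom, Demailly, Păun and Peternell [BDPP, Conjecture 10.1(ii)] had conjectured, on every compact complex manifold, the stronger inequality
$$\operatorname{Vol}(\alpha-\beta)\ge a_0-na_1.\tag{1.2}$$
The best results known so far are the following.

* For divisor classes on a projective manifold, (1.2) is Siu's inequality [Laz, Theorem 2.2.15]. Witt Nyström [WN] proved it for all nef classes on projective manifolds. Tosatti [T2] proved it in 2026 on all compact Kähler manifolds.
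* Liu, Ma, Marinescu and Qin [LMMQ] proved the form-level inequality $\operatorname{Vol}(\theta)\ge\int_{X(\theta,\le1)}\theta^n$ of [BDPP, Conjecture 10.1(i)] in several cases, including projective manifolds and Kähler threefolds. Here $X(\theta,\le 1)$ is the set where $\theta$ is nondegenerate with at most one negative eigenvalue. They extend it to Fujiki's class $\mathcal C$ under a nonvanishing hypothesis for the canonical bundle, which follows from recently announced results. The numerical bound they deduce from it is again (1.2).
* For big and nef divisors, Boucksom, Favre and Jonsson [BFJ, Theorem F] proved Diskant's inequality, which also takes $a_n$ into account.

### New results

If $a_0=0$ or $a_1=0$ there is nothing to improve in (1.2), so we assume $a_0,a_1>0$. For $c,t\ge0$ define
$$F_c(t)=a_0-na_1\int_0^t(1-cs)_+^{n-1}\,ds .$$
For $t>0$ this is strictly increasing in $c$.

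**Theorem A.** *Let $\alpha,\beta$ be nef classes on a compact Kähler $n$-fold, with $a_0,a_1>0$. Then for all $t\ge0$,*
$$F_{a_2/a_1}(t)\ \le\ \operatorname{Vol}(\alpha-t\beta)\ \le\ F_{a_1/a_0}(t).$$
*In particular, if $a_2\le a_1$, then*
$$\boxed{\ \operatorname{Vol}(\alpha-\beta)\ \ge\ \alpha^n-\alpha^{n-1}\beta\,\sum_{j=0}^{n-1}\Big(1-\frac{\alpha^{n-2}\beta^2}{\alpha^{n-1}\beta}\Big)^{j}\ }\tag{1.3}$$
*and the right side is at least $a_0-na_1+(n-1)a_2$.*

The new statement is the lower bound. The upper bound equals $(a_0-ta_1)_+^n/a_0^{n-1}$ and is a standard consequence of the Khovanskii–Teissier inequalities. Those inequalities also give $a_2/a_1\le a_1/a_0$. So the hypothesis $a_2\le a_1$ holds whenever $\operatorname{Vol}(\alpha-\beta)>0$.

Inequality (1.2) is the lower bound $F_0(1)$. The proof of Diskant's inequality in [BFJ] yields the lower bound $F_c$ with $c=(a_n/a_1)^{1/(n-1)}$. This value of $c$ is smaller than $a_2/a_1$ unless $a_1,\dots,a_n$ is a geometric progression, and it is $0$ if $\beta$ is not big. To my knowledge, for $n\geq 3$ inequality (1.3) is new even for ample divisors on projective manifolds.

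One might expect $a_3,\dots,a_n$ to give further improvements. They do not.

**Theorem B.** *Let $a_0,\dots,a_n$ be any positive rational numbers with $a_k^2\ge a_{k-1}a_{k+1}$ for $0<k<n$. Let $c\in[a_2/a_1,\,a_1/a_0]$ be rational. Then there are a smooth projective toric $n$-fold and nef real classes $\alpha,\beta$ on it such that*
$$\alpha^{n-k}\beta^k=a_k\ \ (0\le k\le n),\qquad \operatorname{Vol}(\alpha-t\beta)=F_c(t)_+\ \ (t\ge0).$$

The intersection numbers of any two nef classes on a Kähler manifold are a limit of such sequences. Hence **$F_{a_2/a_1}(1)_+$ is the largest continuous function of $(a_0,\dots,a_n)$ that always bounds $\operatorname{Vol}(\alpha-\beta)$ from below.**

Solving $F_{a_2/a_1}(t)>0$ gives the optimal numerical criterion for bigness.

**Corollary.** *In Theorem A suppose $a_2>0$. Then $\alpha-t\beta$ contains a Kähler current for*
$$0\le t<\frac{a_1}{a_2}\left(1-\Big(1-\frac{a_0a_2}{a_1^2}\Big)^{1/n}\right).$$
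*For every sequence as in Theorem B, this range cannot be enlarged.*

The criterion of Siu and Popovici is $t<a_0/(na_1)$. The range above is always longer, and it is $n$ times as long when $a_1^2=a_0a_2$.

Our last result removes the Kähler hypothesis from the first-order inequality in three situations.

**Theorem C.** *Let $X$ be an arbitrary compact complex $n$-fold.*

1. *If $\alpha,\beta$ are smooth closed semipositive $(1,1)$-forms, then (1.2) holds.*
2. *If $n=3$, the same is true when the class of $\alpha$ is merely nef.*
3. *If a smooth closed real $(1,1)$-form $\theta$ has at least $n-1$ positive eigenvalues at every point, then $\operatorname{Vol}(\theta)\ge\int_X\theta^n=\int_{X(\theta,\le1)}\theta^n$.*

For integral classes, parts 1 and 3 follow from Demailly's holomorphic Morse inequalities. Here the classes are arbitrary. We assume no special metric on $X$, and no uniform bound on Monge–Ampère masses (such bounds can fail [XZ]). Theorem C does not produce a Kähler current, and it does not treat general nef classes. So it does not settle the full non-Kähler conjecture of [BDPP].

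Theorem C(1) contains the theorem of [T2]. Indeed, if $\omega$ is Kähler, apply it to Kähler forms in the classes $\alpha+\delta[\omega]$ and $\beta+\delta[\omega]$, and let $\delta\to0$. Its proof in Section 4 is independent of Sections 2 and 3, so the paper includes a proof of the inequality (1.2) used in Section 2.

## 2. Proof of Theorem A

Besides (1.2), we use the following standard facts on a compact Kähler $n$-fold.

**(V)** [Bo] A nef class $\gamma$ has $\operatorname{Vol}(\gamma)=\gamma^n$. A class contains a Kähler current if and only if its volume is positive. If $\operatorname{Vol}(\gamma)>0$ and $\eta>0$, there is a modification $\pi:Y\to X$, with $Y$ a compact Kähler manifold, such that
$$\pi^*\gamma=P+E,\qquad P^n\ge\operatorname{Vol}(\gamma)-\eta,$$
where $P$ is a Kähler class and $E$ is an effective $\mathbb R$-divisor (Fujita approximation).

**(KT)** [Gr, DN] Nef classes satisfy the Khovanskii–Teissier inequality
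$$(\gamma_1\gamma_2\gamma_3\cdots\gamma_n)^2\ge(\gamma_1^2\gamma_3\cdots\gamma_n)(\gamma_2^2\gamma_3\cdots\gamma_n).$$

For Kähler classes $P,\alpha,\beta$, (KT) says that the positive sequences $(P^j\alpha^{n-j})_j$ and $(P^j\alpha^{n-1-j}\beta)_j$ are log-concave. Therefore
$$(P^n)(\alpha^n)^{n-1}\le(P\alpha^{n-1})^n,\tag{2.1}$$
$$(P^{n-1}\beta)(\alpha^{n-1}\beta)^{n-2}\le(P\alpha^{n-2}\beta)^{n-1}.\tag{2.2}$$
By continuity both inequalities hold for nef classes.

We subtract $\beta$ in small steps. This is the method of inner parallel bodies from convex geometry (Bol, Diskant; see [Sch, Chapter 7] and [SY]), which was brought to algebraic geometry in [BFJ]. Our gain over [BFJ] comes from estimating the cost of each step by (2.2).

Put $v(t)=\operatorname{Vol}(\alpha-t\beta)$ and $r=a_2/a_1$.

**Lemma 2.1.** *For all $t,h\ge0$,*
$$v(t+h)\ge v(t)-nh\,a_1(1-rt)_+^{n-1}\qquad\text{and}\qquad v(t)\le\frac{(a_0-ta_1)_+^n}{a_0^{n-1}}.$$

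*Proof.* Both claims are trivial if $v(t)=0$. Otherwise fix $\eta>0$ and use (V) to write
$$\pi^*(\alpha-t\beta)=P+E,\qquad P^n\ge v(t)-\eta.$$
We omit $\pi^*$ from the notation. An effective divisor has nonnegative intersection with any $n-1$ nef classes. Hence
$$0\le P\alpha^{n-1}\le a_0-ta_1,\qquad 0\le P\alpha^{n-2}\beta\le a_1-ta_2 .$$
The first estimate and (2.1) give the second claim as $\eta\to0$. The second estimate and (2.2) give
$$P^{n-1}\beta\le a_1(1-rt)_+^{n-1}.\tag{2.3}$$

If $S$ is a closed positive current in the class $P-h\beta$ on $Y$, then $\pi_*(S+[E])$ is a closed positive current in $\alpha-(t+h)\beta$. Its absolutely continuous part agrees with that of $S$ outside a proper analytic subset. So $v(t+h)\ge\operatorname{Vol}(P-h\beta)$.

Now apply (1.2) on $Y$ to the nef classes $P$ and $h\beta$, and use (2.3):
$$v(t+h)\ge P^n-nh\,P^{n-1}\beta\ge v(t)-\eta-nh\,a_1(1-rt)_+^{n-1}.$$
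Let $\eta\to0$. ∎

The second claim of the lemma is the upper bound in Theorem A. For the lower bound, use the first claim $N$ times with $h=t/N$, starting from $v(0)=a_0$:
$$v(t)\ge a_0-na_1\sum_{j=0}^{N-1}\frac tN\Big(1-\frac{rjt}N\Big)_+^{n-1}.$$
As $N\to\infty$ the right side tends to $F_r(t)$.

Finally, for $0\le r\le1$,
$$n\int_0^1(1-rs)^{n-1}ds=\sum_{j=0}^{n-1}(1-r)^j\le n-(n-1)r.$$
This gives (1.3) and the assertion after it. ∎

For $c>0$ we have
$$F_c(t)=a_0-\frac{a_1}c\big(1-(1-ct)_+^n\big).\tag{2.4}$$
So the range in the Corollary is exactly the set where $F_r>0$. The Corollary follows from (V), and its sharpness follows from Theorem B with $c=r$.

## 3. Proof of Theorem B

We use the standard toric dictionary [Fu, §§3.4, 5.3, 5.4], extended to real classes by continuity. On divisor classes, $\operatorname{Vol}$ agrees with the algebraic volume [Bo].

Let $K,L\subset\mathbb R^n$ be $n$-dimensional polytopes with rational facet normals. Choose a smooth projective fan refining both normal fans. On the associated toric manifold, $K$ and $L$ define nef real classes $\alpha_K,\alpha_L$. For $s,t\ge0$,
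$$(\alpha_K+s\alpha_L)^n=n!\,|K+sL|,\qquad \operatorname{Vol}(\alpha_K-t\alpha_L)=n!\,\big|\{x:x+tL\subset K\}\big|,\tag{3.1}$$
where $|\cdot|$ is Lebesgue measure.

Let $\Delta=\operatorname{conv}(0,e_1,\dots,e_n)$. The use of two simplices to realize log-concave sequences goes back to Shephard [Sh]. We include the computation.

**Lemma 3.1.** *Let $c_1\ge\dots\ge c_n>0$ and $L=\operatorname{conv}(0,c_1e_1,\dots,c_ne_n)$. Then for $s\geq 0$,*
$$n!\,|\Delta+sL|=\sum_{k=0}^n\binom nk c_1\cdots c_k\,s^k .$$

*Proof.* By continuity we may assume $c_1>\dots>c_n$ and $s>0$. We decompose $\Delta+sL$ into cones with apex $0$ over the facets not containing $0$.

Such a facet has an outer normal $u$ with $\max_i u_i>0$. It equals
$$\operatorname{conv}(e_i:i\in I)+s\operatorname{conv}(c_je_j:j\in J),$$
where $I$ is the set of indices maximizing $u_i$, and $J$ is the set of indices maximizing $c_ju_j$. For $i\in I$ and $j\in J$ we have $0<u_j\le u_i$ and $c_iu_i\le c_ju_j$, so $j\le i$. The facet has dimension $n-1\le\#I+\#J-2$. This forces $J=\{1,\dots,k\}$ and $I=\{k,\dots,n\}$ for some $k$.

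Each $k\in\{1,\dots,n\}$ occurs, with $u_i=c_k/c_i$ for $i\le k$ and $u_i=1$ for $i\ge k$. The corresponding facet lies in the hyperplane $u\cdot x=1+sc_k$. Forgetting the coordinate $x_k$ maps it onto a product of two simplices, of volume
$$\frac{s^{k-1}c_1\cdots c_{k-1}}{(k-1)!\,(n-k)!}.$$
Since $u_k=1$, the cone over the facet has volume $(1+sc_k)/n$ times this number. Thus
$$n!\,|\Delta+sL|=\sum_{k=1}^n\binom{n-1}{k-1}(1+sc_k)\,s^{k-1}c_1\cdots c_{k-1},$$
and Pascal's rule finishes the proof. ∎

Given the data of Theorem B, put $c_1=c$ and $c_k=a_k/a_{k-1}$ for $k\ge2$. These numbers are rational, and $c_1\ge\dots\ge c_n>0$. Take $L$ as in Lemma 3.1. Define $\rho\in[0,1)$ by $\rho^n=1-ca_0/a_1$, and let
$$K=\Big\{x\in\mathbb R_{\ge0}^n:\ \rho\le\sum x_i\le1\Big\}.$$

We claim that $K+sL=(\Delta+sL)\cap\{\sum y_i\ge\rho\}$. The inclusion $\subset$ is clear. Conversely, let $y=x+sl$ with $x\in\Delta\setminus K$, $l\in L$ and $\sum y_i\ge\rho$. For some $\lambda\in[0,1]$ the point $x'=x+\lambda sl$ has coordinate sum $\rho$. Then $y=x'+s(1-\lambda)l\in K+sL$.

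It follows that $n!\,|K+sL|=n!\,|\Delta+sL|-\rho^n$. By (3.1) and Lemma 3.1,
$$\alpha_K^n=1-\rho^n=\frac c{a_1}a_0,\qquad \alpha_K^{n-k}\alpha_L^k=c_1\cdots c_k=\frac c{a_1}a_k\quad(k\ge1).$$

Next, $0\in L\subset\mathbb R^n_{\ge0}$, and the largest coordinate sum on $L$ is $c$. Hence
$$\{x:x+tL\subset K\}=\Big\{x\in\mathbb R_{\ge0}^n:\ \rho\le\sum x_i\le1-ct\Big\}.$$
By (3.1) and (2.4),
$$\operatorname{Vol}(\alpha_K-t\alpha_L)=\big((1-ct)_+^n-\rho^n\big)_+=\frac c{a_1}F_c(t)_+ .$$
The classes $\alpha=(a_1/c)^{1/n}\alpha_K$ and $\beta=(a_1/c)^{1/n}\alpha_L$ have the required properties. ∎

## 4. Proof of Theorem C

Now $X$ is any compact complex $n$-fold. A Hermitian metric $\chi$ is *Gauduchon* if $dd^c\chi^{n-1}=0$. Such metrics exist [Ga], and we fix one, $\omega$. The positive definite $(n-1,n-1)$-forms are exactly the forms $\chi^{n-1}$ with $\chi$ a Hermitian metric [Mi]. We use the following theorem of Cherrier.

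**(Ch)** [Che] For every Hermitian metric $\omega'$, smooth positive volume form $\sigma$ and number $\lambda>0$, there is a smooth function $u$ with $\omega'+dd^cu>0$ and $(\omega'+dd^cu)^n=e^{\lambda u}\sigma$.

As in [Chi, P1, T2], we test against a Gauduchon metric and solve a Monge–Ampère equation that depends on it. The two-term right side of our equation is modelled on [T2]. Two things are different. The pointwise Lemma 4.2 replaces the currents supported on null sets in [T2], whose construction uses a Kähler class. Also, the argument does not require us to know the normalizing constant of the equation, which is the usual difficulty on non-Kähler manifolds.

### 4.1. Duality

The next lemma is a form of Tosatti's extension [T2, Proposition 2.3] of Lamari's lemma [Lam]. It is remarked in [T2] that the Kähler hypothesis is not needed for it. We give a proof.

**Lemma 4.1.** *Let $\theta$ be a smooth closed real $(1,1)$-form and $\mu$ a smooth positive volume form. Suppose that*
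$$\int_X\theta\wedge\chi^{n-1}\ge\int_X(\mu/\chi^n)^{1/n}\chi^n$$
*for every Gauduchon metric $\chi$. Then there is a current $T=\theta+dd^c\varphi\ge0$ with $T_{ac}^n\ge\mu$ almost everywhere.*

*Proof.* Let $\mathcal E$ be the space of smooth real $(n-1,n-1)$-forms. Let $\mathcal G\subset\mathcal E$ be the subspace of $dd^c$-closed forms, and $\mathcal P\subset\mathcal E$ the cone of positive definite forms. For $\Omega\in\mathcal P$ put
$$J(\Omega)=\inf\Big\{\int_X\xi\wedge\Omega:\ \xi\text{ a Hermitian metric with }\xi^n=\mu\Big\}.$$
Then $J$ is positively homogeneous and superadditive. The arithmetic–geometric mean (AM–GM) inequality gives $J(\chi^{n-1})=\int_X(\mu/\chi^n)^{1/n}\chi^n$.

For $\Psi\in\mathcal E$ put
$$p(\Psi)=\inf\Big\{\int_X\theta\wedge\Gamma-J(\Gamma-\Psi):\ \Gamma\in\mathcal G,\ \Gamma-\Psi\in\mathcal P\Big\}.$$
A large multiple of $\omega^{n-1}$ is an admissible $\Gamma$, so $p<+\infty$. Suppose $\Gamma_1,\Gamma_2$ are admissible for $\Psi,-\Psi$ respectively. Then $\Gamma_1+\Gamma_2\in\mathcal G\cap\mathcal P$, and the two corresponding values have sum at least
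$$\int_X\theta\wedge(\Gamma_1+\Gamma_2)-J(\Gamma_1+\Gamma_2)\ge0.$$
So $p$ is finite. It is sublinear by the properties of $J$.

By Hahn–Banach there is a linear functional $T\le p$ on $\mathcal E$. Taking $\Psi=-\Omega$ and $\Gamma=0$ gives $T(\Omega)\ge J(\Omega)>0$ for $\Omega\in\mathcal P$. Thus $T$ is a positive functional, hence a positive $(1,1)$-current.

For $\Psi\in\mathcal G$, take $\Gamma=\Psi+\delta\omega^{n-1}$ and let $\delta\to0$. This gives $T(\Psi)\le\int_X\theta\wedge\Psi$, and replacing $\Psi$ by $-\Psi$ gives equality. By the duality between Bott–Chern and Aeppli cohomology, as in [Lam], we get $T=\theta+dd^c\varphi$ for a distribution $\varphi$.

Finally, let $\chi$ be any Hermitian metric. Apply $T\ge J$ to $g\chi^{n-1}$ for all smooth $g>0$. This gives $T\wedge\chi^{n-1}\ge(\mu/\chi^n)^{1/n}\chi^n$ as measures, and hence
$$T_{ac}\wedge\chi^{n-1}\ge(\mu/\chi^n)^{1/n}\chi^n\quad\text{a.e.}$$
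Using a countable $C^0$-dense set of metrics, we see that at almost every point $x$ this holds for every positive definite form $\chi$ at $x$. Take $\chi=T_{ac}(x)+\delta\omega(x)$. The left side is then at most $\chi^n$, so $\chi^n\ge\mu$ at $x$. Let $\delta\to0$. ∎

### 4.2. A pointwise inequality

For real $(1,1)$-forms $A,B$ write
$$Q_B(A)=A^n-nA^{n-1}\wedge B.$$

**Lemma 4.2.** *At a point, let $A>0$, $\chi>0$ and $B\ge0$ be $(1,1)$-forms. Suppose*
$$A^n=\nu+\kappa\, nB\wedge\chi^{n-1}$$
*for a volume form $\nu\ge0$ and a number $\kappa>0$. Then*
$$(A-B)\wedge\chi^{n-1}\ \ge\ (\nu/\chi^n)^{1/n}\chi^n+\frac{Q_B(A)-\nu}{n\kappa}.$$

*Proof.* Regard $A,B$ as Hermitian matrices in a $\chi$-orthonormal frame. Put $f=\nu/\chi^n$ and $b=\operatorname{tr}B$. Let $a$ be the largest eigenvalue of $A$, and $q$ the product of the other eigenvalues. The hypothesis says $aq=f+\kappa b$. Also
$$nA^{n-1}\wedge B/\chi^n=\det A\cdot\operatorname{tr}(A^{-1}B)\ge qb,$$
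so $(Q_B(A)-\nu)/\chi^n\le(\kappa-q)b$. By AM–GM,
$$\operatorname{tr}A\ \ge\ (n-1)q^{\frac1{n-1}}+\frac fq+\frac{\kappa b}q\ \ge\ nf^{1/n}+\Big(2-\frac q\kappa\Big)b .$$
Hence $\operatorname{tr}A-b\ge nf^{1/n}+(\kappa-q)b/\kappa$. Divide by $n$. ∎

### 4.3. The main estimate

In the following proposition, $B$ need not be closed.

**Proposition 4.3.** *Let $\theta,B$ be smooth real $(1,1)$-forms with $d\theta=0$, $B\ge0$ and $\theta+B\ge0$. Let $I$ be a real number such that*
$$\int_XQ_B(\theta+B+dd^cu)\ge I\tag{4.1}$$
*for every smooth $u$ with $\theta+B+dd^cu\ge-\omega$. Then $\operatorname{Vol}(\theta)\ge I$.*

*Proof.* We may assume $I>0$. Fix a smooth positive volume form $\mu$ of total mass $I$. Let $\chi$ be a Gauduchon metric, and put $J=\int_X(\mu/\chi^n)^{1/n}\chi^n$. By Lemma 4.1 it suffices to prove
$$\int_X\theta\wedge\chi^{n-1}\ge J.\tag{4.2}$$

Set $\kappa=I/J$ and $\sigma=\mu+\kappa\,nB\wedge\chi^{n-1}$. For $0<\varepsilon<1/e$ let $\lambda=1/|\log\varepsilon|$. By (Ch) there is a smooth $u=u_\varepsilon$ with
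$$A:=\theta+B+\varepsilon\omega+dd^cu>0,\qquad A^n=g\sigma,\qquad g:=e^{\lambda u}.$$
Below, constants $C$ may depend on $\chi$ but not on $\varepsilon$.

*Step 1: the term $\varepsilon\omega$ is negligible.* At a maximum of $u$ we have $A\le\theta+B+\omega$. At a minimum of $u$ we have $A\ge\varepsilon\omega$. Therefore
$$C^{-1}\varepsilon^n\le g\le C,\qquad\|u\|_\infty\le C|\log\varepsilon|^2.$$

Since $dd^cu\ge-C\omega$, we can cover $X$ by finitely many charts, each carrying a fixed smooth function $\varrho$ with $0<A\le dd^c(u+\varrho)$. The Chern–Levine–Nirenberg inequalities then give
$$\int_XA^k\wedge\omega^{n-k}\le C(1+\|u\|_\infty)^k\le C|\log\varepsilon|^{2n}\qquad(0\le k\le n).$$
Expand $Q_B(A-\varepsilon\omega)$ and use $0\le B\le C\omega$. Its integral differs from that of $Q_B(A)$ by $O(\varepsilon|\log\varepsilon|^{2n})$. By (4.1),
$$\liminf_{\varepsilon\to0}\int_XQ_B(A)\ge I.\tag{4.3}$$

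*Step 2: $g$ tends to a positive constant.* The standard $L^1$ bound for $C\omega$-plurisubharmonic functions gives $\int_X(\sup u-u)\,\omega^n\le C$. Moreover
$$0\le\sup g-g\le\lambda\,(\sup g)(\sup u-u).$$
Pass to a sequence $\varepsilon\to0$ along which $\sup g$ converges, say to $m\ge0$. Then $g\to m$ in $L^1$, and $g$ is uniformly bounded. Since $A^n\ge Q_B(A)$, (4.3) gives $m\int_X\sigma\ge I$. So $m>0$.

*Step 3: integration.* At each point apply Lemma 4.2, with $g\mu$ and $g\kappa$ in place of $\nu$ and $\kappa$. After multiplying by $g$ we get
$$g\,(A-B)\wedge\chi^{n-1}\ \ge\ g^{1+1/n}(\mu/\chi^n)^{1/n}\chi^n+\frac{Q_B(A)-g\mu}{n\kappa}.\tag{4.4}$$
Since $A>0$ and $\chi$ is Gauduchon,
$$\int_XgA\wedge\chi^{n-1}\le(\sup g)\int_X(\theta+B+\varepsilon\omega)\wedge\chi^{n-1}.$$
Also $\int_XgB\wedge\chi^{n-1}\to m\int_XB\wedge\chi^{n-1}$. Integrate (4.4), pass to the limit using (4.3), and recall that $I/\kappa=J$:
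$$m\int_X\theta\wedge\chi^{n-1}\ \ge\ m^{1+1/n}J+\frac{(1-m)J}n .$$
Thus
$$\int_X\theta\wedge\chi^{n-1}\ge\frac Jn\big(nm^{1/n}+m^{-1}-1\big).$$
By AM–GM, $nm^{1/n}+m^{-1}\ge n+1$ for every $m>0$. This proves (4.2). ∎

### 4.4. Conclusion

Write $\theta_u=\theta+dd^cu$. The binomial theorem gives
$$Q_B(\theta_u+B)=\theta_u^n-\sum_{k=2}^n(k-1)\binom nk\,\theta_u^{n-k}\wedge B^k .\tag{4.5}$$
There is no term linear in $B$. For $n=3$ this cancellation is also used in [T1, §3].

*Proof of Theorem C(1).* Take $\theta=\alpha-\beta$ and $B=\beta$. By Stokes' theorem, the integral in (4.1) equals $a_0-na_1$ for every $u$.

*Proof of Theorem C(2).* Fix a smooth representative $\alpha$ of the nef class. For $0<\delta<1$ choose a smooth $\psi$ with $\alpha+dd^c\psi+\delta\omega\ge0$. Take
$$\theta=\alpha-\beta+dd^c\psi,\qquad B=\beta+\delta\omega.$$
Let $u$ be as in (4.1), and put $w=\psi+u-\sup(\psi+u)$. Then $dd^cw\ge-\alpha-2\omega$, so $\|w\|_{L^1}$ is bounded independently of $\delta$ and $u$. Since $dd^c(B^2)=O(\delta)$ uniformly,
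$$\int_Xdd^cw\wedge B^2=\int_Xw\,dd^c(B^2)=O(\delta).$$
By (4.5), the integral in (4.1) equals
$$\int_X\Big((\alpha-\beta)^3-3(\alpha-\beta+dd^cw)\wedge B^2-2B^3\Big)=a_0-3a_1+O(\delta),$$
uniformly in $u$. Proposition 4.3 gives $\operatorname{Vol}(\alpha-\beta)\ge a_0-3a_1-C\delta$. Let $\delta\to0$.

*Proof of Theorem C(3).* Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\theta$ with respect to $\omega$, and let $\delta=\min_X\lambda_2>0$. On the open set $\{\lambda_1<\delta\}$ the eigenvalue $\lambda_1$ is simple, so it and its eigenline vary smoothly. On this set let $\tau$ be the rank-one semipositive form that equals $\omega$ on the eigenline and vanishes on its orthogonal complement.

Choose a smooth function $\zeta\ge0$ on $\mathbb R$ with $\zeta(x)\ge-x$, and with $\zeta(x)=0$ for $x\ge\delta/2$. The form $B=\zeta(\lambda_1)\tau$, extended by zero, is smooth. It satisfies $B\ge0$, $\theta+B\ge0$ and $B^2=0$. By (4.5) and Stokes' theorem, the integral in (4.1) equals $\int_X\theta^n$ for every $u$. Proposition 4.3 completes the proof. ∎
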